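\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\MV}{\operatorname{MV}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Deltaa}{\Delta_{\rm ang}}
\newcommand{\Deltar}{\Delta_{\rm rad}}
\renewcommand{\d}{\,{\rm d}}
\newcommand{\e}{{\rm e}}
\renewcommand{\i}{{\rm i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\bfa}{{\boldsymbol{a}}}
\newcommand{\bfb}{{\boldsymbol{b}}}
\newcommand{\bfe}{{\boldsymbol{e}}}
\newcommand{\bff}{{\boldsymbol{f}}}
\newcommand{\bfg}{{\boldsymbol{g}}}
\newcommand{\bfs}{{\boldsymbol{s}}}
\newcommand{\bft}{{\boldsymbol{t}}}
\newcommand{\bfv}{{\boldsymbol{v}}}
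\newcommand{\bfw}{{\boldsymbol{w}}}
\newcommand{\bfx}{{\boldsymbol{x}}}
\newcommand{\bfy}{{\boldsymbol{y}}}
\newcommand{\bfG}{{\boldsymbol{G}}}
\newcommand{\bfW}{{\boldsymbol{W}}}
\newcommand{\bfxi}{{\boldsymbol{\xi}}}
\newcommand{\bfzeta}{{\boldsymbol{\zeta}}}
\newcommand{\bftheta}{{\boldsymbol{\theta}}}
\newcommand{\bfomega}{{\boldsymbol{\omega}}}
\newcommand{\bfzero}{{\boldsymbol{0}}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}

\begin{document}

\title[A sharp Erd\H os--Tur\'an inequality for sparse systems]
{A sharp Erd\H os--Tur\'an inequality for systems of sparse
polynomial equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the solutions in $(\C^\times)^n$ of a system of $n$
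Laurent polynomials with nonzero directional resultants have angle
discrepancy at most $\sqrt2\,n^{3/4}\eta^{1/2}$, where $\eta$ is the
Erd\H os--Tur\'an size of the system. The exponent and the constant
are optimal for every~$n$. This answers a question of D'Andrea,
Galligo and Sombra and, for $n=1$, gives a new proof of the sharp
inequality of Shu and Wang.

We also obtain the optimal bound for the radius discrepancy, and bounds
with optimal exponents for the discrepancy over convex sets and for the
number of positive real solutions.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

The theorem of Erd\H os and Tur\'an \cite{ET50} bounds the discrepancy
of the arguments of the roots of a complex polynomial by the square
root of its normalized logarithmic size. D'Andrea, Galligo and Sombra
\cite{DGS14} extended it to systems of Laurent polynomials, with a cube
root in place of the square root, and asked whether this loss can be
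avoided. We show that it can, and we find the best constant in every
dimension.

We begin with the notation. Set $\T=\R/2\pi\Z$, identified with
$(-\pi,\pi]$ and with the unit circle $S^1$, and let $\nu$ be the Haar
probability measure on $\T^n\simeq(S^1)^n\subset(\C^\times)^n$. For
$\bfx\in(\C^\times)^n$ write $\arg\bfx=(\arg x_j)_j\in\T^n$ and
$\Log\bfx=(\log|x_j|)_j\in\R^n$. A nonzero effective $0$-dimensional
cycle $Z=\sum_\bfxi m_\bfxi[\bfxi]$ of $(\C^\times)^n$, of degree
$\deg(Z)=\sum_\bfxi m_\bfxi$, gives probability measures
\[
\delta_Z=\frac1{\deg(Z)}\sum_\bfxi m_\bfxi\delta_\bfxi
\quad\text{on }(\C^\times)^n,\qquad
\mu_Z=\arg_*\delta_Z\quad\text{on }\T^n .
\]
Its \emph{angle discrepancy} is
\[
\Deltaa(Z)=\sup_B|\mu_Z(B)-\nu(B)|,
\]
where $B$ runs over the boxes $\prod_j(\alpha_j,\beta_j]$ with
$-\pi\le\alpha_j<\beta_j\le\pi$. For $0<\varepsilon<1$, its
\emph{radius discrepancy} is
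\[
\Deltar(Z,\varepsilon)=1-\delta_Z\big(\{\bfx\mid
1-\varepsilon<|x_j|<(1-\varepsilon)^{-1}\text{ for all }j\}\big).
\]
The supremum of a Laurent polynomial $f$ in absolute value over
$(S^1)^n$ is denoted by $\|f\|_{\sup}$. In one variable, the following
is known for the cycle of roots $Z(f)$.

\begin{theorem}\label{thm:uni}
For $f=a_0+\dots+a_dx^d\in\C[x]$ with $d\ge1$ and $a_0a_d\neq0$, set
$\eta(f)=\frac1d\log\big(\|f\|_{\sup}/\sqrt{|a_0a_d|}\big)$. Then
\[
\Deltaa(Z(f))\le\sqrt{2\,\eta(f)},\qquad
\Deltar(Z(f),\varepsilon)\le\frac2\varepsilon\,\eta(f).
\]
\end{theorem}

The second bound comes from Hughes and Nikeghbali \cite{HN08}. In the
first one, the original constant $16$ was lowered by Ganelius
\cite{Gan54}, by Soundararajan \cite{Sou19} and by Carneiro et al.\
\cite{CDF21}. Shu and Wang \cite{SW21a} reached $\sqrt2$ through a
study of energy minimizers, matching the lower bound of Amoroso and
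Mignotte \cite{AM96}.

\medskip
We turn to systems. Let $\cA_1,\dots,\cA_n\subset\Z^n$ be non-empty
finite sets whose convex hulls $Q_i$ have mixed volume
$D=\MV(Q_1,\dots,Q_n)\ge1$. Let $\bff=(f_1,\dots,f_n)$ be a family of
complex Laurent polynomials, with the support of $f_i$ contained in
$\cA_i$. For a primitive vector $\bfv\in\Z^n$, let $\cA_i^\bfv$ be the
subset of $\cA_i$ where $\langle\cdot,\bfv\rangle$ is minimal and
$f_i^\bfv$ the corresponding part of $f_i$. We abbreviate by
\[
R_\bfv(\bff)=\Res_{\cA_1^\bfv,\dots,\cA_n^\bfv}(f_1^\bfv,\dots,f_n^\bfv)
\]
the directional resultant of \cite[Definition 3.4]{DGS14}. It is
trivial unless $\bfv$ is an inner normal to a facet of $\sum_iQ_i$.
Sums and products over $\bfv$ always range over the primitive vectors.
We call $\bff$ \emph{admissible} if $R_\bfv(\bff)\neq0$ for all $\bfv$.
By Bernstein's theorem \cite{Ber75}, the solutions of an admissible
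system in $(\C^\times)^n$ are isolated and, with their multiplicities,
form a cycle $Z(\bff)$ of degree $D$.

For a unit vector $\bfw\in\R^n$, let $D_{\bfw,i}$ be the Euclidean
mixed volume of the orthogonal projections to $\bfw^\bot$ of the $n-1$
polytopes $Q_j$, $j\ne i$. The \emph{Erd\H os--Tur\'an size} of $\bff$,
introduced in \cite{DGS14}, is
\begin{equation}\label{eq:eta}
\eta(\bff)=\frac1D\sup_{\|\bfw\|_2=1}\Lambda(\bfw),\quad
\Lambda(\bfw)=\sum_{i=1}^nD_{\bfw,i}\log\|f_i\|_{\sup}
-\frac12\sum_\bfv|\langle\bfv,\bfw\rangle|\log|R_\bfv(\bff)|.
\end{equation}
For $n=1$ it agrees with the quantity in Theorem \ref{thm:uni}. The
main result of \cite{DGS14}, Theorem~1.4 there, states that
\begin{equation}\label{eq:DGS}
\Deltaa(Z(\bff))\le66\,n\,2^n
\big(18+\log^+(\eta(\bff)^{-1})\big)^{\frac23(n-1)}\eta(\bff)^{\frac13}
\end{equation}
and $\Deltar(Z(\bff),\varepsilon)\le2n\,\eta(\bff)/\varepsilon$. It is
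followed by the question of whether
$\Deltaa(Z(\bff))\le c(n)\,\eta(\bff)^{1/2}$ for some constant $c(n)$.

We know of no earlier improvement of \eqref{eq:DGS} for $n\ge2$. This
bound has been applied to random Bernoulli systems by Bayraktar and
\c Celik \cite{BC23}. Other results of Erd\H os--Tur\'an type in higher
dimension involve different sizes: Riesz potentials of measures on
$\T^n$ in \cite{SW21b}, and heights of Galois orbits in
\cite[Appendix~A]{CD24}.

Our main theorem answers the question and gives the least possible
$c(n)$.

\begin{theorem}\label{thm:main}
Let $n\ge1$, let $\bff$ be an admissible system and
$0<\varepsilon<1$. Then
\[
\Deltaa(Z(\bff))\le\sqrt2\,n^{\frac34}\,\eta(\bff)^{\frac12},\qquad
\Deltar(Z(\bff),\varepsilon)\le
\frac{2\sqrt n}{|\log(1-\varepsilon)|}\,\eta(\bff).
\]
For every $n$ and $\varepsilon$, each of these inequalities is an
asymptotic equality along a sequence of admissible systems with
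$\eta(\bff)\to0$.
\end{theorem}

Since $|\log(1-\varepsilon)|>\varepsilon$, the case $n=1$ contains
Theorem \ref{thm:uni}, which is not used in the proof.

\medskip
The method applies to sets other than boxes. Let $Z(\bff)_+$ be the
part of $Z(\bff)$ lying in $(\R_{>0})^n$.

\begin{theorem}\label{thm:further}
Let $\bff$ be an admissible system. For every convex set
$K\subset(-\pi,\pi]^n$,
\[
|\mu_{Z(\bff)}(K)-\nu(K)|\le2\,n^{\frac34}\,\eta(\bff)^{\frac12}.
\]
Moreover,
\[
\deg(Z(\bff)_+)\le3\,\eta(\bff)^{\frac n{n+1}}\deg(Z(\bff)).
\]
Neither exponent of $\eta(\bff)$ can be increased, even if the
constants are allowed to depend on $n$.
\end{theorem}

The second bound replaces \cite[Corollary 1.5]{DGS14}, where the
exponent is $1/3$. We do not claim that the numerical constants $2$ and
$3$ are optimal.

Upper bounds for $\eta(\bff)$ are given in \cite{DGS14} in several
situations, and they combine directly with Theorem \ref{thm:main}. For
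instance, take $Q_j=d_j\conv(\bfzero,\bfe_1,\dots,\bfe_n)$ and an
admissible system with integer coefficients. Then
\cite[Proposition~3.15]{DGS14} yields
\[
\Deltaa(Z(\bff))\le2\,n^{\frac54}
\bigg(\sum_{j=1}^n\frac{\log\|f_j\|_{\sup}}{d_j}\bigg)^{\frac12}.
\]

\medskip
The proof of \eqref{eq:DGS} reconstructs $Z(\bff)$ from its monomial
projections by Fourier analysis. Our strategy is instead to test
$Z(\bff)$ against plurisubharmonic (psh) functions. In
\S\ref{sec:cycles} we attach to any cycle $Z$ a number $\lambda(Z)$,
measuring how far the mean of such a function on $Z$ can exceed its
mean on the polycircle. We bound the discrepancies in terms of
$\lambda(Z)$ with explicit psh majorants (Theorem~\ref{thm:cycles}).
In \S\ref{sec:res} we prove that $\lambda(Z(\bff))\le\eta(\bff)$
(Theorem~\ref{thm:psh}). The key point is that the sum of a psh
function over the solutions, corrected by the directional resultants,
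is a psh function of the coefficients of the system. In
\S\ref{sec:extremal} we construct the systems showing optimality.

Several ingredients are borrowed. The use of psh test functions in
equidistribution problems was developed by Dinh and Sibony
\cite{DiS06}. The elimination polynomials of \S\ref{sec:res}, and the
device of raising a system to a high power to remove error terms, come
from \cite{Som04,DGS14}. Lemma~\ref{lem:gauss} is a Gaussian form of a
comparison between the supremum and the mean of a homogeneous psh
function, in the spirit of Alexander \cite{Ale81}. The building block
of Lemma~\ref{lem:caps} is a classical psh function, and the univariate
examples in \S\ref{sec:extremal} are a variant of those in \cite{AM96}.

\section{Angle and radius distribution via plurisubharmonic majorants}
\label{sec:cycles}

Throughout this section, $Z$ is an arbitrary nonzero effective
$0$-dimensional cycle of $(\C^\times)^n$. We write $s_+=\max(s,0)$, and
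$\E$ for the expectation. For the basic properties of psh functions we
refer to \cite[Chapter~I, \S5]{Dem12}.

\begin{definition}\label{def:lambda}
A continuous psh function $u\colon(\C^\times)^n\to\R$ has \emph{slope
at most $s$} if there is a random vector $\bfW$ in $\R^n$ with
$\E\|\bfW\|_2\le s$ such that
$u(\bfx)-\E|\langle\bfW,\Log\bfx\rangle|$ is bounded from above. We set
\[
\lambda(Z)=\frac12\sup_u\Big(\int u\d\delta_Z-\int u\d\nu\Big)
\in[0,\infty],
\]
the supremum being over the functions of slope at most $1$.
\end{definition}

\begin{theorem}\label{thm:cycles}
For every product of arcs $B\subset\T^n$ and $0<\varepsilon<1$,
\[
|\mu_Z(B)-\nu(B)|\le\sqrt2\,n^{\frac34}\lambda(Z)^{\frac12},\qquad
\Deltar(Z,\varepsilon)\le\frac{2\sqrt n}{|\log(1-\varepsilon)|}\lambda(Z).
\]
\end{theorem}

We may suppose that $\lambda(Z)$ is finite. For the rest of the section
we fix a real number $\lambda>\lambda(Z)$. It is enough to prove all
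bounds with $\lambda$ in place of $\lambda(Z)$.

\begin{lemma}\label{lem:slopes}
Let $u$ be a continuous psh function on $(\C^\times)^n$.
\begin{enumerate}
\item If $u(\bfx)-\max_{j\in J}|\log|x_j||$ is bounded from above for
a set $J$ of $m\ge1$ indices, then
$\int u\d\delta_Z-\int u\d\nu\le2\sqrt m\,\lambda$.
\item If $u(\bfx)-\|\Log\bfx\|_2$ is bounded from above, then
$\int u\d\delta_Z-\int u\d\nu\le\sqrt{2\pi n}\,\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
By homogeneity, $\int u\d\delta_Z-\int u\d\nu\le2s\lambda$ when $u$ has
slope at most $s>0$.

For (1), let the coordinates $W_j$, $j\in J$, be independent uniform
signs, and the other coordinates be zero. Then $\|\bfW\|_2=\sqrt m$.
Conditioning on $W_j$ and using Jensen's inequality gives
$\E|\langle\bfW,\bfy\rangle|\ge|y_j|$ for $j\in J$.

For (2), let $\bfW$ be $\sqrt{\pi/2}$ times a standard Gaussian vector.
Then $\E|\langle\bfW,\bfy\rangle|=\|\bfy\|_2$ and
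$\E\|\bfW\|_2\le\sqrt{\pi n/2}$.
\end{proof}

Our majorants are upper envelopes of hemispheres. Let $R>0$, and let
$S\subset\R^n\times[0,R]$ be a non-empty set, invariant under the
translations of the first factor by $2\pi\Z^n$. It defines a function
on $\T^n$,
\[
U_S(\bftheta)=\sup_{(\bfb,\rho)\in S}
\big(\rho^2-\|\bftheta-\bfb\|_2^2\big)_+^{\frac12}.
\]

\begin{lemma}\label{lem:caps}
There is a continuous psh function $u$ on $(\C^\times)^n$ that agrees
with $U_S$ on $(S^1)^n$ and satisfies
\[
U_S(\arg\bfx)\le u(\bfx)\le\|\Log\bfx\|_2+R.
\]
In particular,
$\int U_S\d\mu_Z-\int U_S\d\nu\le\sqrt{2\pi n}\,\lambda$.
\end{lemma}

\begin{proof}
Taking the closure of $S$ does not change $U_S$, so we suppose that $S$
is closed. Write $x_j=\e^{\i\zeta_j}$ with
$\bfzeta=\bftheta+\i\bfy$, so that $\Log\bfx=-\bfy$. For $z\in\C$, let
$\sqrt z$ be a square root with nonnegative real part. The function
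$\operatorname{Re}\sqrt z$ is continuous and nonnegative. It vanishes
on $\R_{\le0}$ and is harmonic elsewhere, so it is subharmonic. Hence
\[
H_{\bfb,\rho}(\bfzeta)=\operatorname{Re}
\sqrt{\rho^2-\textstyle\sum_j(\zeta_j-b_j)^2}
\]
is psh on $\C^n$, and jointly continuous in $(\bfb,\rho,\bfzeta)$.

Write this square root as $p+\i q$ and put $\bft=\bftheta-\bfb$. Then
\[
p^2-q^2=\rho^2-\|\bft\|_2^2+\|\bfy\|_2^2,\qquad
pq=-\langle\bft,\bfy\rangle .
\]
Thus $p\ge(\rho^2-\|\bft\|_2^2)_+^{1/2}$, with equality when
$\bfy=\bfzero$. Multiplying the first identity by $p^2$ and using
$p^2q^2\le\|\bft\|_2^2\|\bfy\|_2^2$, we obtain
\[
(p^2-\|\bfy\|_2^2)(p^2+\|\bft\|_2^2)\le\rho^2p^2 .
\]
It follows that $p\le\|\bfy\|_2+R$ and, for $\bft\ne\bfzero$, that
\begin{equation}\label{eq:far}
p^2\le\|\bfy\|_2^2+R^2(\|\bfy\|_2+R)^2\|\bft\|_2^{-2}.
\end{equation}

Set $u=\max\{\|\bfy\|_2,\ \sup_{(\bfb,\rho)\in S}H_{\bfb,\rho}\}$. This
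function is $2\pi\Z^n$-periodic, so it descends to $(\C^\times)^n$, and
it has the stated values and bounds. Let $\tau>0$. By \eqref{eq:far},
on a bounded subset of $\C^n$ we have
$H_{\bfb,\rho}\le\|\bfy\|_2+\tau$ for all $(\bfb,\rho)$ outside a
compact subset of $S$. So $\max\{u,\|\bfy\|_2+\tau\}$ is locally the
maximum of a compact continuous family of psh functions, and is
therefore continuous and psh. As $\tau\to0$ it converges uniformly to
$u$, which has the same two properties. The last assertion follows from
Lemma~\ref{lem:slopes}(2).
\end{proof}

We first treat unions of slabs, which include the complements of boxes.

\begin{lemma}\label{lem:slabs}
Let $J$ be a set of $m\ge1$ indices and $L_j\subset\T$, $j\in J$,
non-empty arcs. Set
$E=\{\bftheta\in\T^n\mid\theta_j\in L_j\text{ for some }j\in J\}$. Then
\[
\mu_Z(E)-\nu(E)\le\sqrt2\,m^{\frac34}\lambda^{\frac12}.
\]
\end{lemma}

\begin{proof}
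Let $r>0$. For $j\in J$, apply Lemma \ref{lem:caps} in one variable to
the set of pairs $(b,r)$ with $b\in L_j$ modulo $2\pi$, and let $u_j$
be the resulting function. Then
$u(\bfx)=r^{-1}\max_{j\in J}u_j(x_j)$ is psh and nonnegative, and it is
at least $1$ when $\arg\bfx\in E$. On the polycircle, $u=1$ on $E$, and
outside $E$
\[
u\le\sum_{j\in J}\big(1-\dist(\theta_j,L_j)^2/r^2\big)_+^{\frac12}.
\]
The integral of the $j$-th term over $\{\theta_j\notin L_j\}$ with
respect to $\nu$ is at most
$\frac{2r}{2\pi}\int_0^1\sqrt{1-s^2}\d s=\frac r4$.
Lemma~\ref{lem:slopes}(1) applied to $ru$ gives
\[
\mu_Z(E)\le\int u\d\delta_Z\le\nu(E)+\frac{mr}4+\frac{2\sqrt m\,\lambda}r .
\]
The result follows by taking $r=(8\lambda)^{1/2}m^{-1/4}$.
\end{proof}

A box is an intersection of slabs, and a minimum of psh functions need
not be psh. For boxes we therefore use Lemma \ref{lem:caps} in $n$
variables, whose constant $\sqrt{2\pi n}$ is worse than the $2\sqrt n$
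used above. We recover this loss by placing slightly larger hemispheres
just inside the faces.

\begin{lemma}\label{lem:box}
For every product of arcs $B=\prod_jI_j\subset\T^n$,
\[
\mu_Z(B)-\nu(B)\le\sqrt2\,n^{\frac34}\lambda^{\frac12}.
\]
\end{lemma}

\begin{proof}
The case $n=1$ is contained in Lemma \ref{lem:slabs}, so let $n\ge2$.
Put $\Delta=\sqrt2\,n^{3/4}\lambda^{1/2}$. We may suppose that
$\Delta<1$ and that the arcs are closed, say $I_j=[\alpha_j,\beta_j]$
modulo $2\pi$ with $0\le\beta_j-\alpha_j\le2\pi$. Set
\[
t=\frac45\Delta,\qquad r=\frac{\pi t}n .
\]
If $\beta_j-\alpha_j<2r/3$ for some $j$, then Lemma \ref{lem:slabs}
with $m=1$ gives
\[
\mu_Z(B)\le\frac r{3\pi}+\sqrt{2\lambda}
=\Big(\frac4{15n}+n^{-\frac34}\Big)\Delta<\Delta .
\]

Suppose now that $\beta_j-\alpha_j\ge2r/3$ for all $j$, and put
\[
I_j'=\Big[\alpha_j+\frac r3,\beta_j-\frac r3\Big]+2\pi\Z,\qquad
P_j=\Big\{\alpha_j+\frac r3,\beta_j-\frac r3\Big\}+2\pi\Z .
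\]
Let $S$ be the set of pairs $(\bfb,\rho)$ with $\bfb\in\prod_jI_j'$ and
$\rho=r(1+\frac19\#\{j\mid b_j\in P_j\})^{1/2}$. The supremum defining
$U=U_S/r$ can be taken one coordinate at a time, which gives
\[
U(\bftheta)=\Big(1+\sum_{j=1}^n\phi_j(\theta_j)\Big)_+^{\frac12},\quad
\phi_j(\theta)=\max\Big\{\frac19-\frac{\dist(\theta,P_j)^2}{r^2},\
-\frac{\dist(\theta,I_j')^2}{r^2}\Big\}.
\]
A point of $I_j$ lies in $I_j'$ or within distance $r/3$ of $P_j$.
Hence $\phi_j\ge0$ on $I_j$, and $U\ge1$ on $B$. On the other hand,
\begin{equation}\label{eq:outside}
\phi_j(\theta)=\frac19-\Big(\frac13+\frac{\dist(\theta,I_j)}r\Big)^2
\qquad\text{for }\theta\notin I_j .
\end{equation}
Set $A=\sum_j\phi_j(\theta_j)_+$ and $A_j=A-\phi_j(\theta_j)_+$. Since
$P_j$ has at most two points modulo $2\pi$,
\[
\int A_j\d\nu\le\int A\d\nu\le n\,\frac{2r}{2\pi}
\int_{-1/3}^{1/3}\Big(\frac19-s^2\Big)\d s=\frac{4t}{81}.
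\]

We have $U\le1+A/2$, and so $\int_BU\d\nu\le\nu(B)+2t/81$. The
complement of $B$ is covered by the sets $\{\theta_j\notin I_j\}$. Fix
$j$ and the coordinates other than $\theta_j$, which fixes $A_j$. By
\eqref{eq:outside},
\[
\int_{\T\setminus I_j}U\,\frac{{\rm d}\theta_j}{2\pi}
\le\frac r\pi\int_{1/3}^\infty\Big(\frac{10}9+A_j-s^2\Big)_+^{\frac12}\d s
\le\frac tn\bigg(\frac\pi4\Big(\frac{10}9+A_j\Big)-\frac13\bigg).
\]
In the last step, the integral over $[0,\infty)$ is the area of a
quarter disc, and the integrand is at least $1$ on $[0,1/3]$. We
integrate over the other coordinates and sum over $j$. Since $t<4/5$,
we find
\[
\int U\d\nu-\nu(B)\le
t\Big(\frac2{81}+\frac{5\pi}{18}-\frac13+\frac{\pi t}{81}\Big)
\le0.596\,t\le\frac\Delta2 .
\]
Finally, Lemma \ref{lem:caps} gives
\[
\mu_Z(B)-\int U\d\nu\le\frac{\sqrt{2\pi n}\,\lambda}r
=\frac5{4\sqrt{2\pi}}\,\Delta\le\frac\Delta2 ,
\]
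because $2\pi\ge25/4$. Adding the last two inequalities proves the
lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cycles}]
Lemma \ref{lem:box} bounds $\mu_Z(B)-\nu(B)$. If $B\neq\T^n$, Lemma
\ref{lem:slabs} applied to $E=\T^n\setminus B$ bounds
$\nu(B)-\mu_Z(B)$. For the radius discrepancy, the function
$u(\bfx)=\max_j|\log|x_j||$ is psh and vanishes on the polycircle, so
$\int u\d\delta_Z\le2\sqrt n\,\lambda$ by Lemma~\ref{lem:slopes}(1).
Since $\Deltar(Z,\varepsilon)=\delta_Z(\{u\ge|\log(1-\varepsilon)|\})$,
the bound follows from Markov's inequality.
\end{proof}

\begin{proposition}\label{prop:sets}
For every convex set $K\subset(-\pi,\pi]^n$ we have
$|\mu_Z(K)-\nu(K)|\le2n^{3/4}\lambda(Z)^{1/2}$. Also,
$\mu_Z(\{\bfzero\})\le3\lambda(Z)^{n/(n+1)}$.
\end{proposition}

\begin{proof}
For a non-empty set $E\subset\T^n$ and $r>0$, let $E_r$ be the set of
points at Euclidean distance less than $r$ from $E$. Let $S$ consist of
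the pairs $(\bfb,r)$ with $\bfb\in E$ modulo $2\pi\Z^n$. Then $U_S/r$
lies between the characteristic functions of $E$ and of $E_r$. By Lemma
\ref{lem:caps},
\begin{equation}\label{eq:nbhd}
\mu_Z(E)\le\nu(E_r)+\frac{\sqrt{2\pi n}\,\lambda}r .
\end{equation}

For the first bound, put $X=n^{3/4}\lambda^{1/2}$. We may suppose that
$X\le1/2$ and that $K$ and its complement are non-empty. Take $t=4X/5$
and $r=\pi t/n$, so that the last term of \eqref{eq:nbhd} is
$\frac54\sqrt{2/\pi}\,X\le X$. We compare $K$ with the cube
$[-\pi,\pi]^n$, using Steiner's formula and the monotonicity of the
intrinsic volumes of convex bodies \cite{Sch14}. As $t\le2/5$,
\[
\nu(K_r)-\nu(K)\le(1+r/\pi)^n-1\le\e^t-1\le\tfrac54t=X.
\]
The points of $K$ at distance less than $r$ from $\R^n\setminus K$ have
volume at most $r$ times the surface area of $K$, hence at most
$2nr(2\pi)^{n-1}$. So $\nu(E_r)-\nu(E)\le t\le X$ for
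$E=\T^n\setminus K$. Applying \eqref{eq:nbhd} to $K$ and to its
complement gives the first bound.

The unit ball of $\R^n$ has volume at most $(2\pi\e/n)^{n/2}$. With
$E=\{\bfzero\}$ and $r=(2\pi n/\e)^{1/2}\lambda^{1/(n+1)}$, the
right-hand side of \eqref{eq:nbhd} is therefore at most
$(1+\sqrt\e)\lambda^{n/(n+1)}$, which gives the second bound.
\end{proof}

\section{Bounds for plurisubharmonic means in terms of sparse resultants}
\label{sec:res}

This section proves the following result and deduces the inequalities
announced in the introduction.

\begin{theorem}\label{thm:psh}
For every admissible system, $\lambda(Z(\bff))\le\eta(\bff)$.
\end{theorem}

We use the sparse resultant as defined in \cite{DS15}. For non-empty
finite sets $\cA_0,\dots,\cA_n\subset\Z^n$, it is a primitive integer
polynomial $\Res_{\cA_0,\dots,\cA_n}$ in the coefficients of $n+1$
Laurent polynomials with these supports. The properties we need are
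established in \cite{DS15}, building for the coefficient bound on
\cite{Som04}. They are also stated in
\cite[Propositions 3.2, 3.3 and 3.5]{DGS14}.

\begin{proposition}\label{prop:res}
Let $\MV_i$ be the mixed volume of the polytopes $\conv(\cA_j)$,
$j\neq i$.
\begin{enumerate}
\item The resultant is homogeneous of degree $\MV_i$ in the
coefficients of $f_i$. Its own coefficients have absolute value at most
$\prod_{i=0}^n(\#\cA_i)^{\MV_i}$.
\item Up to sign, the resultant is multiplicative in each argument,
the product $f_if_i'$ being given the support $\cA_i+\cA_i'$.
\item (Poisson formula) If $\bff=(f_1,\dots,f_n)$ is admissible and
$Z(\bff)=\sum_\bfxi m_\bfxi[\bfxi]$, then
\[
\Res_{\cA_0,\dots,\cA_n}(f_0,\bff)=\pm
\prod_\bfv R_\bfv(\bff)^{-\min_{\bfa\in\cA_0}\langle\bfa,\bfv\rangle}
\prod_\bfxi f_0(\bfxi)^{m_\bfxi}.
\]
\end{enumerate}
\end{proposition}

Fix $\cA_1,\dots,\cA_n$ with $D\ge1$ and put $N_i=\#\cA_i$. Let
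$V=\prod_{i=1}^n\C^{\cA_i}$ be the space of systems and
$\Omega\subset V$ the Zariski open set of admissible ones. For
$\bfg\in\Omega$, sums over $\bfxi$ refer to
$Z(\bfg)=\sum_\bfxi m_\bfxi[\bfxi]$. The norms $\|g_i\|_1$ and
$\|g_i\|_2$ are those of the vector of coefficients. We say that a
function $\Phi$ of $\bfg$ has \emph{degrees} $d_1,\dots,d_n$ if
\[
\Phi(\tau_1g_1,\dots,\tau_ng_n)=\Phi(\bfg)+\sum_id_i\log|\tau_i|
\qquad\text{for all }\tau_i\in\C^\times .
\]
For $\bfa\in\Z^n\setminus\{\bfzero\}$ and $\bfg\in\Omega$, set
$d_i(\bfa)=2\|\bfa\|_2D_{\bfa/\|\bfa\|_2,i}$ and
\[
M_\bfa(\bfg)=\sum_\bfxi m_\bfxi|\langle\bfa,\Log\bfxi\rangle|
+\sum_\bfv|\langle\bfa,\bfv\rangle|\log|R_\bfv(\bfg)| .
\]

\begin{lemma}\label{lem:mahler}
The function $M_\bfa$ has degrees $d_1(\bfa),\dots,d_n(\bfa)$, and
\[
M_\bfa(\bfg)\le\sum_id_i(\bfa)\log(N_i\|g_i\|_1).
\]
\end{lemma}

\begin{proof}
By Proposition \ref{prop:res}(1), the resultant for $\cA_0=\{\bfa\}$ is
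$\pm$ the $D$-th power of the only coefficient of $f_0$. The Poisson
formula with $f_0=\bfx^\bfa$ then gives
\begin{equation}\label{eq:prodroots}
\sum_\bfxi m_\bfxi\langle\bfa,\Log\bfxi\rangle
=\sum_\bfv\langle\bfa,\bfv\rangle\log|R_\bfv(\bfg)| .
\end{equation}
Now consider
$P(z)=\Res_{\{\bfzero,\bfa\},\cA_1,\dots,\cA_n}(z-\bfx^\bfa,\bfg)$. By
the formulas of Poisson and Jensen,
\[
\int_{S^1}\log|P|\d\nu
=\sum_\bfxi m_\bfxi\langle\bfa,\Log\bfxi\rangle_+
+\sum_\bfv(-\langle\bfa,\bfv\rangle)_+\log|R_\bfv(\bfg)|
=\frac12M_\bfa(\bfg),
\]
where the second equality uses $2s_+=|s|+s$ and \eqref{eq:prodroots}.

The mixed volume of the segment $[\bfzero,\bfa]$ and the polytopes
$Q_j$, $j\ne i$, is $d_i(\bfa)/2$. By Proposition \ref{prop:res}(1),
this is the degree of $P$ in $g_i$, which proves the first claim. The
same proposition shows that
$|P(z)|\le4^D\prod_i(N_i\|g_i\|_1)^{d_i(\bfa)/2}$ for $|z|=1$. Hence
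\[
M_\bfa(\bfg)\le2D\log4+\sum_id_i(\bfa)\log(N_i\|g_i\|_1).
\]
We have $M_{\ell\bfa}=\ell M_\bfa$ and $d_i(\ell\bfa)=\ell d_i(\bfa)$
for $\ell\ge1$. Applying the inequality to $\ell\bfa$, dividing by
$\ell$ and letting $\ell\to\infty$ removes the term $2D\log4$.
\end{proof}

Let $\bfG=(G_1,\dots,G_n)$ be the random element of $V$ whose
coefficients are independent complex Gaussian variables of mean $0$ and
variance $1$. The next lemma holds, with the same proof, on any finite
product of finite-dimensional Hermitian spaces.

\begin{lemma}\label{lem:gauss}
Let $\Phi$ be a psh function on $V$ with degrees $d_i\ge0$. If
$\bff\in V$ has no zero component, then
\[
\Phi(\bff)\le\E\Phi(\bfG)+\sum_id_i(\log\|f_i\|_2+1).
\]
\end{lemma}

\begin{proof}
The function $\Phi$ is bounded from above on the product of the unit
spheres, so the positive part of $\Phi(\bfG)$ is integrable. By
homogeneity we may suppose that $\|f_i\|_2=1$. Write
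$G_i=\tau_if_i+G_i'$ with $G_i'$ orthogonal to $f_i$. The $\tau_i$ are
standard complex Gaussian variables, independent of $\bfG'$, and the
law of $\bfG'$ is invariant under multiplication by $\e^{\i\theta}$.
The submean inequality for
$z\mapsto\Phi\big((\tau_if_i+zG_i')_i\big)$ on the unit circle yields
\[
\E\Phi(\bfG)\ge\E\Phi(\tau_1f_1,\dots,\tau_nf_n)
=\Phi(\bff)+\sum_id_i\,\E\log|\tau_i| .
\]
Finally, $\E\log|\tau_i|$ is $-1/2$ times Euler's constant, which
exceeds $-1$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $h(\bfy)=\sum_\bfa c_\bfa|\langle\bfa,\bfy\rangle|$ be a finite sum
with $\bfa\in\Z^n\setminus\{\bfzero\}$ and $c_\bfa>0$. Let $u$ be a
continuous psh function on $(\C^\times)^n$ such that $u-h\circ\Log$ is
bounded from above. Then, for $\bff\in\Omega$ and $\Lambda$ as in
\eqref{eq:eta},
\[
D\Big(\int u\d\delta_{Z(\bff)}-\int u\d\nu\Big)
\le2\sum_\bfa c_\bfa\|\bfa\|_2\,\Lambda\Big(\frac\bfa{\|\bfa\|_2}\Big).
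\]
\end{proposition}

\begin{proof}
Put $d_i=\sum_\bfa c_\bfa d_i(\bfa)$ and, for $\bfg\in\Omega$,
\[
\Phi(\bfg)=\sum_\bfxi m_\bfxi u(\bfxi)
+\sum_\bfv h(\bfv)\log|R_\bfv(\bfg)| .
\]
By the definition of $\Lambda$, the statement is equivalent to
\begin{equation}\label{eq:goal}
\Phi(\bff)\le D\int u\d\nu+\sum_id_i\log\|f_i\|_{\sup}.
\end{equation}

We first show that $\Phi$ extends to a psh function on $V$. Setting
$u_0=u-h\circ\Log$, we have
\begin{equation}\label{eq:split}
\Phi(\bfg)=\sum_\bfa c_\bfa M_\bfa(\bfg)+\sum_\bfxi m_\bfxi u_0(\bfxi).
\end{equation}
By Lemma \ref{lem:mahler}, $\Phi$ has degrees $d_1,\dots,d_n$ and is
bounded from above on every bounded subset of $\Omega$.

Under a small perturbation of the system, an isolated solution of
multiplicity $m$ splits into nearby solutions of total multiplicity
$m$. Since $\deg(Z(\bfg))=D$ on all of $\Omega$, no other solutions
appear. So $Z(\bfg)$, and with it $\Phi(\bfg)$, depends continuously on
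$\bfg\in\Omega$.

The incidence variety $\{(\bfg,\bfx)\mid\bfg(\bfx)=\bfzero\}$ is a
vector bundle over $(\C^\times)^n$, hence smooth. By generic
smoothness, there is a dense Zariski open set $\Omega'\subset\Omega$
over which all solutions are simple. Locally on $\Omega'$, the
solutions are holomorphic functions of $\bfg$ and each $\log|R_\bfv|$
is pluriharmonic. Thus $\Phi$ is psh on $\Omega'$. A psh function on
the complement of a proper algebraic subset, locally bounded from above
near this subset, extends uniquely to a psh function, by taking upper
limits \cite[Chapter~I, Theorem~5.24]{Dem12}. The extension of
$\Phi|_{\Omega'}$ agrees with $\Phi$ on $\Omega$ by continuity, and it
has degrees $d_1,\dots,d_n$ by uniqueness.

Next we bound $\E\Phi(\bfG)$. Almost surely $\bfG\in\Omega$. The
function
\[
\overline u(\bfy)=\int u(\e^{y_1}\omega_1,\dots,\e^{y_n}\omega_n)
\d\nu(\bfomega)
\]
is convex on $\R^n$, because $u$ is psh, and $\overline u\le h+C$ for
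some constant $C$. For $s\ge1$ we get
\[
\overline u(\bfy)\le\Big(1-\frac1s\Big)\overline u(\bfzero)
+\frac{\overline u(s\bfy)}s
\le\Big(1-\frac1s\Big)\overline u(\bfzero)+h(\bfy)+\frac Cs .
\]
Letting $s\to\infty$ gives $\overline u-h\le\overline u(\bfzero)$. In
other words, the mean of $u_0$ over any orbit of $(S^1)^n$ is at most
$\int u\d\nu$. For $\bfomega\in(S^1)^n$, the system
$\bfG(\omega_1x_1,\dots,\omega_nx_n)$ has the same law as $\bfG$, so
the law of $Z(\bfG)$ is invariant under $(S^1)^n$. As $u_0$ is bounded
from above, we can average over this group and obtain
\[
\E\sum_\bfxi m_\bfxi u_0(\bfxi)\le D\int u\d\nu .
\]
Also $\E\log\|G_i\|_1\le\log\E\|G_i\|_1\le\log N_i$. By
\eqref{eq:split} and Lemma \ref{lem:mahler},
\[
\E\Phi(\bfG)\le D\int u\d\nu+2\sum_id_i\log N_i .
\]
The components of an admissible system are nonzero and satisfy
$\|f_i\|_2\le\|f_i\|_{\sup}$. Hence Lemma \ref{lem:gauss} gives
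\begin{equation}\label{eq:rough}
\Phi(\bff)\le D\int u\d\nu
+\sum_id_i\big(\log\|f_i\|_{\sup}+1+2\log N_i\big).
\end{equation}

To conclude, we apply \eqref{eq:rough} to $(f_1^k,\dots,f_n^k)$, taking
as supports the $k$-fold sums $\cA_i+\dots+\cA_i$. The cycle of this
system is $k^nZ(\bff)$. By Proposition \ref{prop:res}(2), its
directional resultants are $\pm R_\bfv(\bff)^{k^n}$, so it is
admissible. Thus $\Phi(\bff)$ and $D$ are multiplied by $k^n$, each
$d_i$ by $k^{n-1}$ and each $\log\|f_i\|_{\sup}$ by $k$, while the new
supports have $O(k^n)$ elements. Dividing by $k^n$ and letting
$k\to\infty$ proves \eqref{eq:goal}.
\end{proof}

Taking $u=|\log|x_j||$ in Proposition \ref{prop:key} shows that
\begin{equation}\label{eq:pos}
\Lambda(\bfe_j)\ge0\quad\text{for all }j,\qquad\text{and so}\quad
\eta(\bff)\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:psh}]
Let $u$ have slope at most $1$, with $\bfW$ as in Definition
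\ref{def:lambda}, and let $\tau>0$. Choose a random vector $\bfW'$
taking finitely many values, all in $\mathbb{Q}^n$, with
$\E\|\bfW-\bfW'\|_2\le\tau$. Then
\[
\E|\langle\bfW,\bfy\rangle|\le
h(\bfy):=\E|\langle\bfW',\bfy\rangle|+\tau\sum_j|y_j| .
\]
After clearing denominators, $h$ has the form required in Proposition
\ref{prop:key}, with $\sum_\bfa c_\bfa\|\bfa\|_2\le1+(n+1)\tau$. Since
$\Lambda\le D\eta(\bff)$ and $\eta(\bff)\ge0$, we obtain
\[
\int u\d\delta_{Z(\bff)}-\int u\d\nu\le2\big(1+(n+1)\tau\big)\eta(\bff).
\]
It remains to let $\tau\to0$.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorems \ref{thm:main} and
\ref{thm:further}]
Combine Theorem \ref{thm:psh} with Theorem \ref{thm:cycles} and
Proposition \ref{prop:sets}, noting that
$\deg(Z(\bff)_+)=D\,\mu_{Z(\bff)}(\{\bfzero\})$.
\end{proof}

\section{Asymptotically extremal systems}\label{sec:extremal}

We now prove the optimality statements. For Theorem \ref{thm:main},
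systems with separated variables are enough. The example for positive
solutions is a random system with a prescribed multiple solution.

\begin{lemma}\label{lem:product}
Let $g=a_0+\dots+a_dx^d$ with $d\ge1$ and $a_0a_d\ne0$. The system
$\bff=(g(x_1),\dots,g(x_n))$, with supports
$\cA_i=\{0,\dots,d\}\,\bfe_i$, is admissible and
$\eta(\bff)=\sqrt n\,\eta(g)$.
\end{lemma}

\begin{proof}
We have $D=d^n$ and $D_{\bfw,i}=d^{n-1}|w_i|$. The facet normals of
$\sum_iQ_i$ are the vectors $\pm\bfe_i$. For these, $\cA_i^{\pm\bfe_i}$
is a single point, and Proposition \ref{prop:res}(1) gives
$R_{\bfe_i}(\bff)=\pm a_0^{d^{n-1}}$ and
$R_{-\bfe_i}(\bff)=\pm a_d^{d^{n-1}}$. Hence
$\Lambda(\bfw)=D\,\eta(g)\|\bfw\|_1$. Since $\eta(g)\ge0$, its maximum
on the unit sphere is $D\sqrt n\,\eta(g)$.
\end{proof}

Fix $d\ge1$. The discrete Chebyshev polynomials \cite[\S2.8]{Sze75} are
\[
t_k(a)=k!\sum_{j=0}^k(-1)^{k-j}\binom kj\binom{a+j}k\binom{a+j-d-1}k,
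\qquad 0\le k\le d .
\]
The polynomial $t_k$ has degree $k$, the family is orthogonal for the
counting measure on $\{0,\dots,d\}$, and
\[
\|t_k\|^2:=\sum_{a=0}^dt_k(a)^2=\frac{(d+k+1)!}{(2k+1)\,(d-k)!}.
\]
We set $p_k(x)=\|t_k\|^{-1}\sum_{a=0}^dt_k(a)x^a$. The $p_k$ form an
orthonormal basis of the polynomials of degree at most $d$, for the
norm $\|\cdot\|_2$.

\begin{lemma}\label{lem:cheb}
The polynomial $p_k$ is divisible by $(x-1)^k$, and its coefficients of
degrees $0$ and $d$ have the same absolute value $\gamma_k$. We have
$\sum_{k=0}^d\gamma_k^2=1$ and, for $k<d$,
\[
\log\frac1{\gamma_k}\le\frac{k^2}{2(d-k)}+\frac12\log(d+1),\qquad
\eta(p_k)\le\frac{k^2}{2d(d-k)}+\frac{\log(d+1)}d .
\]
\end{lemma}

\begin{proof}
Since $t_k$ is orthogonal to the polynomials of degree less than $k$,
the derivatives of $p_k$ of order less than $k$ vanish at $1$. For
$a=0$ and for $a=d$, only one term in the sum defining $t_k(a)$ is
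nonzero, and we find $|t_k(0)|=|t_k(d)|=d!/(d-k)!$. The matrix of
coefficients of the $p_k$ is orthogonal, so $\sum_k\gamma_k^2=1$.
Finally,
\[
\gamma_k^{-2}=\frac{d+k+1}{2k+1}\prod_{j=1}^k\Big(1+\frac k{d-k+j}\Big)
\le(d+1)\exp\Big(\frac{k^2}{d-k}\Big),
\]
and $\|p_k\|_{\sup}\le\sqrt{d+1}$.
\end{proof}

\begin{proof}[Proof of the optimality in Theorem \ref{thm:main}]
For the angle discrepancy, take $k=\ell^2$ and $d=\ell^3$ with
$\ell\to\infty$, and let $\bff$ be the system associated to
$g(x)=p_k(-x)$. By Lemmas \ref{lem:product} and \ref{lem:cheb},
\[
\eta(\bff)\le(1+o(1))\frac{\sqrt n}{2\ell^2}.
\]
At least $k$ roots of $g$ have argument $\pi$. So, for $\beta<\pi$, the
box $(-\pi,\beta]^n$ has $\mu_{Z(\bff)}$-measure at most
$(1-1/\ell)^n$. Letting $\beta\to\pi$, we get
\[
\Deltaa(Z(\bff))\ge1-\Big(1-\frac1\ell\Big)^n=(1+o(1))\frac n\ell
\ge(1+o(1))\sqrt2\,n^{\frac34}\eta(\bff)^{\frac12}.
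\]

For the radius discrepancy, put $\rho=(1-\varepsilon)^{-1}$ and
$d=k^2$ with $k\to\infty$, and take $g=(x^k-\rho^k)(x^{d-k}-1)$. Then
$\|g\|_{\sup}\le4\rho^k$ and $|a_0a_d|=\rho^k$. The associated system
satisfies
\[
\eta(\bff)\le(1+o(1))\frac{\sqrt n\log\rho}{2k},\qquad
\Deltar(Z(\bff),\varepsilon)=1-\Big(1-\frac1k\Big)^n=(1+o(1))\frac nk ,
\]
which gives the claim.
\end{proof}

For the positive solutions we need a lower bound for the resultant of
Gaussian polynomials in which a few variances have been reduced. Let
$m\ge1$ and $d\ge2$, and put $\cB=\{0,\dots,d\}^m$. The products
$p_\bfb(\bfx)=\prod_jp_{b_j}(x_j)$, $\bfb\in\cB$, form an orthonormal
basis of $\C^\cB$. Let $G_{i,\bfb}$, for $0\le i\le m$ and
$\bfb\in\cB$, be independent standard complex Gaussian variables. For a
family of real numbers $\bfs=(s_{i,\bfb})$, set
\[
F_i=\sum_{\bfb\in\cB}\e^{s_{i,\bfb}}G_{i,\bfb}\,p_\bfb,\qquad
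\Psi(\bfs)=\E\log|\Res_{\cB,\dots,\cB}(F_0,\dots,F_m)| .
\]

\begin{lemma}\label{lem:lower}
There is a constant $C_m>0$, depending only on $m$, such that
\[
\Psi(\bfs)\ge-C_m\Big(d^m\log d+(\log d)^m\sum_{i,\bfb}|s_{i,\bfb}|\Big).
\]
\end{lemma}

\begin{proof}
The resultant is a nonzero integer polynomial, of degree $m!\,d^m$ in
each group of variables. It has absolute value at least $1$ at some
point all of whose coordinates have modulus $1$. Lemma \ref{lem:gauss},
applied at this point to the logarithm of its absolute value, gives
$\Psi(\bfzero)\ge-C_md^m\log d$.

The function $\Psi$ is finite. It is also convex, since the mean of a
psh function over the arguments of its variables is convex in the
logarithms of their moduli. A convex function lies above its tangent
plane at any point where its partial derivatives exist. So it suffices
to show that those of $\Psi$ at $\bfzero$ exist and are
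$O((\log d)^m)$. By symmetry, we consider the variable $s=s_{0,\bfb}$
and set the other ones to zero.

Put $q(r)=1+r+\dots+r^d$ and
$K(\bfx)=\sum_{\bfb\in\cB}|p_\bfb(\bfx)|^2=\prod_jq(|x_j|^2)$. For a
fixed $\bfxi$, the value $F_0(\bfxi)$ is a centered complex Gaussian
variable of variance $K(\bfxi)+(\e^{2s}-1)|p_\bfb(\bfxi)|^2$.
Conditioning on $F_1,\dots,F_m$ and using the Poisson formula, we get
\[
\Psi(\bfs)-\Psi(\bfzero)=\frac12\,\E\sum_\bfxi m_\bfxi
\log\Big(1+(\e^{2s}-1)\frac{|p_\bfb(\bfxi)|^2}{K(\bfxi)}\Big),
\]
the sum being over $Z(F_1,\dots,F_m)$. The expected value of this
cycle, as a measure, is
$(\frac\i{2\pi}\partial\overline\partial\log K)^m$, see
\cite{SZ04,BS07}. This equals $m!\,\sigma^{\otimes m}$, where $\sigma$
is the rotation invariant measure on $\C$ that gives the disc
$\{|x|^2\le r\}$ the mass $\psi(r)=rq'(r)/q(r)$. Since
$|p_\bfb|^2\le K$, we can differentiate under the expectation, and
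\[
\frac{\partial\Psi}{\partial s_{0,\bfb}}(\bfzero)
=m!\prod_{j=1}^m\int\frac{|p_{b_j}(x)|^2}{q(|x|^2)}\d\sigma(x).
\]
By rotation invariance and $\|p_{b_j}\|_2=1$, each factor is a convex
combination of the numbers $\int_0^\infty r^aq(r)^{-1}\d\psi(r)$ for
$0\le a\le d$. The substitution $r\mapsto1/r$ turns $r^a/q(r)$ into
$r^{d-a}/q(r)$ and $\psi$ into $d-\psi$. Comparing coefficients shows
that $q(q-1)\ge rq'$ for $r\ge0$, that is, $q\ge1+\psi$. Therefore
\[
\int_0^\infty\frac{r^a}{q(r)}\d\psi(r)\le2\int_0^1\frac{{\rm d}\psi}{q}
\le2\int_0^1\frac{{\rm d}\psi}{1+\psi}=2\log\Big(1+\frac d2\Big),
\]
which completes the proof.
\end{proof}

\begin{proposition}\label{prop:positive}
Let $n\ge2$ and $d=\ell^{n+1}$ for an integer $\ell\ge2$. There is an
admissible system with supports $\cA_i=\{0,\dots,d\}^n$ such that
\[
\frac{\deg(Z(\bff)_+)}{\deg(Z(\bff))}\ge\frac{d^{-\frac n{n+1}}}{n!},
\qquad\eta(\bff)=O\Big(\frac{(\log d)^{n-1}}d\Big),
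\]
where the implicit constant depends only on $n$.
\end{proposition}

\begin{proof}
Put $k=\ell^n$ and write $|\bfa|=\sum_ja_j$. Consider the random system
\[
f_i=\sum_{\bfa\in\cA_i,\ |\bfa|\ge k}G_{i,\bfa}\,p_\bfa,
\qquad i=1,\dots,n,
\]
with independent standard complex Gaussian coefficients $G_{i,\bfa}$.
The only nontrivial directional resultants are those for
$\bfv=\pm\bfe_j$. For such a $\bfv$, the polynomials $f_i^\bfv$ are,
after removing a power of $x_j$, distributed as the polynomials of
Lemma \ref{lem:lower} with $m=n-1$ and
\[
\e^{2s_{i,\bfb}}=\sum_{\max(0,k-|\bfb|)\le a\le d}\gamma_a^2 .
\]
In particular, $\bff$ is almost surely admissible. By Lemma
\ref{lem:cheb}, $s_{i,\bfb}=0$ when $|\bfb|\ge k$. For the remaining
indices, of which there are at most $nk^{n-1}$, we have
$|s_{i,\bfb}|\le\log(1/\gamma_k)=O(k^2/d)$, because $k^2/d\ge\ell$.
Since $k^{n+1}/d=d^{n-1}$, Lemma \ref{lem:lower} yields
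\[
\E\log|R_{\pm\bfe_j}(\bff)|\ge-O\big(d^{n-1}(\log d)^{n-1}\big).
\]

Here $D=n!\,d^n$ and $D_{\bfw,i}=(n-1)!\,d^{n-1}\|\bfw\|_1$. Hence
$\Lambda(\bfw)=\sum_j|w_j|\Lambda(\bfe_j)$ and, by \eqref{eq:pos},
$\eta(\bff)\le D^{-1}\sum_j\Lambda(\bfe_j)$. We also have
$\E\log\|f_i\|_{\sup}\le n\log(d+1)$. It follows that
$\E\,\eta(\bff)=O((\log d)^{n-1}/d)$, and so some admissible
realization satisfies this bound.

Each $f_i$ vanishes to order at least $k$ at $(1,\dots,1)$, by Lemma
\ref{lem:cheb}. This solution thus has multiplicity at least $k^n$
\cite[Corollary~12.4]{Ful98}, and $k^n/D=d^{-n/(n+1)}/n!$.
\end{proof}

\begin{proof}[Proof of the optimality in Theorem \ref{thm:further}]
Boxes are convex, so the exponent $1/2$ is optimal by Theorem
\ref{thm:main}. The exponent $n/(n+1)$ is optimal for $n\ge2$ by
Proposition \ref{prop:positive}. For $n=1$, take $p_k$ with $k=\ell^2$
and $d=\ell^3$. A proportion at least $1/\ell$ of its roots is equal
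to $1$, while $\eta(p_k)=O(\ell^{-2})$.
\end{proof}

\begin{thebibliography}{CDF+21}

\bibitem[Ale81]{Ale81}
H.~Alexander, \emph{Projective capacity}, Recent developments in
several complex variables, Ann. of Math. Stud., vol.~100, Princeton
Univ. Press, 1981, pp.~3--27.

\bibitem[AM96]{AM96}
F.~Amoroso and M.~Mignotte, \emph{On the distribution of the roots of
polynomials}, Ann. Inst. Fourier (Grenoble) \textbf{46} (1996),
1275--1291.

\bibitem[B\c C23]{BC23}
T.~Bayraktar and \c C.~\c Celik, \emph{Zero distribution of random
Bernoulli polynomial mappings}, e-print arXiv:2301.04203, 2023.

\bibitem[Ber75]{Ber75}
D.~N. Bernstein, \emph{The number of roots of a system of equations},
Functional Anal. Appl. \textbf{9} (1975), 183--185.

\bibitem[BS07]{BS07}
T.~Bloom and B.~Shiffman, \emph{Zeros of random polynomials on
$\C^m$}, Math. Res. Lett. \textbf{14} (2007), 469--479.

\bibitem[CD24]{CD24}
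E.~Carneiro and M.~K. Das, \emph{Effective equidistribution of Galois
orbits for mildly regular test functions}, e-print arXiv:2411.16294,
2024.

\bibitem[CDF+21]{CDF21}
E.~Carneiro, M.~K. Das, A.~Florea, A.~V. Kumchev, A.~Malik, M.~B.
Milinovich, C.~Turnage-Butterbaugh, and J.~Wang, \emph{Hilbert
transforms and the equidistribution of zeros of polynomials}, J. Funct.
Anal. \textbf{281} (2021), 109199.

\bibitem[Dem12]{Dem12}
J.-P. Demailly, \emph{Complex analytic and differential geometry},
online book, 2012.

\bibitem[DGS14]{DGS14}
C.~D'Andrea, A.~Galligo, and M.~Sombra, \emph{Quantitative
equidistribution for the solutions of systems of sparse polynomial
equations}, Amer. J. Math. \textbf{136} (2014), 1543--1579,
arXiv:1203.1843.

\bibitem[DiS06]{DiS06}
T.-C. Dinh and N.~Sibony, \emph{Distribution des valeurs de
transformations m\'eromorphes et applications}, Comment. Math. Helv.
\textbf{81} (2006), 221--258.

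\bibitem[DS15]{DS15}
C.~D'Andrea and M.~Sombra, \emph{A Poisson formula for the sparse
resultant}, Proc. Lond. Math. Soc. (3) \textbf{110} (2015), 932--964.

\bibitem[ET50]{ET50}
P.~Erd\H os and P.~Tur\'an, \emph{On the distribution of roots of
polynomials}, Ann. of Math. (2) \textbf{51} (1950), 105--119.

\bibitem[Ful98]{Ful98}
W.~Fulton, \emph{Intersection theory}, second ed., Springer, 1998.

\bibitem[Gan54]{Gan54}
T.~Ganelius, \emph{Sequences of analytic functions and their zeros},
Ark. Mat. \textbf{3} (1954), 1--50.

\bibitem[HN08]{HN08}
C.~P. Hughes and A.~Nikeghbali, \emph{The zeros of random polynomials
cluster uniformly near the unit circle}, Compos. Math. \textbf{144}
(2008), 734--746.

\bibitem[Sch14]{Sch14}
R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second
ed., Cambridge Univ. Press, 2014.

\bibitem[Som04]{Som04}
M.~Sombra, \emph{The height of the mixed sparse resultant}, Amer. J.
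Math. \textbf{126} (2004), 1253--1260.

\bibitem[Sou19]{Sou19}
K.~Soundararajan, \emph{Equidistribution of zeros of polynomials},
Amer. Math. Monthly \textbf{126} (2019), 226--236.

\bibitem[SW21a]{SW21a}
R.~Shu and J.~Wang, \emph{The sharp Erd\H os--Tur\'an inequality},
e-print arXiv:2109.11006, 2021.

\bibitem[SW21b]{SW21b}
R.~Shu and J.~Wang, \emph{Generalized Erd\H os--Tur\'an inequalities
and stability of energy minimizers}, e-print arXiv:2110.03019, 2021.

\bibitem[SZ04]{SZ04}
B.~Shiffman and S.~Zelditch, \emph{Random polynomials with prescribed
Newton polytope}, J. Amer. Math. Soc. \textbf{17} (2004), 49--108.

\bibitem[Sze75]{Sze75}
G.~Szeg\H o, \emph{Orthogonal polynomials}, fourth ed., Amer. Math.
Soc. Colloq. Publ., vol.~23, 1975.

\end{thebibliography}
\end{document}
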